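\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\underline{u}}
\newcommand{\Ai}{\mathrm{Ai}}

\title{Global well-posedness for the Schr\"{o}dinger-KdV system in $H^{s_1}\times H^{s_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Schr\"{o}dinger-KdV system with $\beta=0$ is globally well-posed in $H^{-3/16}\times H^{-3/4}$, for data of any size and either sign of the coupling. The same holds in $H^{s_1}\times H^{s_2}$ for $\max\{-3/4,s_1-3\}\le s_2\le\min\{4s_1,s_1+2\}$, which is the whole range where the solution map can be $C^2$. Earlier global results required $s_1,s_2>1/2$ and $\alpha\gamma>0$.
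\end{abstract}

\section{Introduction}
This paper concerns rough solutions of the Schr\"{o}dinger-KdV system on the line,
\begin{equation*}\label{model}\tag{S-KdV}
\left\{
\begin{aligned}
&i\partial_t u+\partial_{xx}u=\alpha uv+\beta|u|^2u,\\
&\partial_t v+\partial_{xxx}v=\partial_x(\gamma|u|^2-v^2/2),\\
&(u,v)|_{t=0}=(u_0,v_0)\in H^{s_1}\times H^{s_2}.
\end{aligned}
\right.
\end{equation*}
Here $u$ is complex, $v$ is real and $\alpha,\gamma\in\R\setminus\{0\}$. We take $\beta=0$ throughout. The system then describes a short wave in resonance with a long wave; see \cite{BOP,CL} for the physical background.

The local theory was developed by Bekiranov--Ogawa--Ponce \cite{BOP}, Corcho--Linares \cite{CL}, Wu \cite{Wu}, Guo--Wang \cite{GW}, Wang--Cui \cite{WC} and Correia--Linares--Silva \cite{CLS}. Ban--Chen--Zhang \cite{BCZ1,BCZ2} reached the endpoint $H^{-3/16}\times H^{-3/4}$ and obtained local well-posedness for
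\begin{equation}\label{range}
\max\{-3/4,s_1-3\}\le s_2\le\min\{4s_1,s_1+2\}.
\end{equation}
The global theory has been based on the energy, which is coercive only when $\alpha\gamma>0$. See Tsutsumi \cite{Ts}, Guo--Miao \cite{GM} and \cite{CL} for data of finite energy. With the $I$-method, Pecher \cite{Pe} treated $s_1=s_2>3/5$ and Wu \cite{Wu} treated $s_1=s_2>1/2$. Unequal indices $s_1,s_2>1/2$ are considered in \cite{CLS}.

We close the gap between the local and the global theory.

\begin{thm}\label{main}
Let $\beta=0$ and $\alpha\gamma\ne0$. Then \eqref{model} is globally well-posed in $H^{-3/16}\times H^{-3/4}$. That is, every local solution extends to $C(\R;H^{-3/16}\times H^{-3/4})$, and on bounded time intervals the solution map is Lipschitz on bounded sets.
\end{thm}

By propagating regularity from the endpoint we obtain the full range.

\begin{thm}\label{whole}
Let $\beta=0$ and $\alpha\gamma\neq0$. Then \eqref{model} is globally well-posed in $H^{s_1}\times H^{s_2}$ for every $(s_1,s_2)$ satisfying \eqref{range}.
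\end{thm}

Outside \eqref{range} the solution map is not $C^2$, even for short times \cite[Theorem 1.1]{BCZ1}. Theorem \ref{whole} is optimal in this sense. We do not decide whether a merely continuous flow exists at lower regularity, as it does for KdV \cite{KV}.

There are two obstacles at the endpoint. First, the mass, momentum and energy are all infinite. Second, Schr\"odinger waves of frequency $-N^2/2$ resonate with KdV waves of frequency $N$, and this interaction has no smoothing when $s_2=4s_1$. It has to be estimated without loss, over times much longer than those on which $v$ is close to an Airy wave.

Our main tool is a Morawetz estimate for KdV in a frame that moves with the Schr\"odinger wave (Lemmas \ref{flux} and \ref{mor}). After a substitution of Miura type, we combine two conservation laws so that the quadratic part of the flux is a square. This square vanishes on the KdV waves that travel with the frame, and on those waves the quartic part of the flux is positive. We use the estimate to control the high frequencies of $u$. The low frequencies are handled by the local conservation of mass and momentum.

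Several ingredients come from earlier work. The Miura map and microscopic conservation laws were used for local smoothing at negative regularity by Buckmaster--Koch \cite{BK} and Killip--Vi\c{s}an \cite{KV}, and for perturbations of KdV by Ifrim--Laurens \cite{IL}. Summing conserved quantities over the spectral parameter is as in \cite{KVZ}. The substitution leads to the Calogero--Degasperis--Fokas equation \cite{CD,Fo}. A comparison of two fluxes also underlies Tao's monotonicity formula \cite{Tao}. The large frequency threshold is borrowed from the $I$-method \cite{CKSTT}, and the frequency dependent time scales from Koch--Tataru \cite{KT}. For the use of the Schr\"odinger mass in place of the energy in coupled systems, see \cite{CHT}.

Section \ref{spaces} states the a priori bound and decomposes $\partial_x(|u|^2)$. The Morawetz estimate is proved in Section \ref{secmor} and turned into trilinear estimates in Section \ref{sectri}. In Section \ref{seccoup} we estimate the coupling terms and obtain the a priori bound. Section \ref{secpers} treats higher regularity and completes the proofs.

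\textbf{Notations.} Implicit constants may depend on $\alpha,\gamma$. The letters $c,\eta$ stand for small positive constants and $C$ for large ones; they may change from line to line. Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $P_{\le M}=\chi(D/M)$, $P_1=P_{\le1}$, and $P_M=P_{\le M}-P_{\le M/2}$ for dyadic $M\ge2$. We abbreviate $f_M=P_Mf$ and $f_{\le M}=P_{\le M}f$. The numbers $M,\lambda,\mu\geq1$ are dyadic, and always $n=\lambda^{1/2}$. We set
$$\|f\|_{H^s_N}=\|(N^2+\xi^2)^{s/2}\hat f\|_{L^2}.$$
A multiplier \emph{has size} $\theta$ if it is the convolution with a measure of mass $\lesssim\theta$. Such a multiplier costs a factor $\theta$ in any translation invariant estimate.

\section{Function spaces and decomposition of the system}\label{spaces}
After replacing $v$ by $-6v$ and renaming $\alpha,\gamma$, the system reads
\begin{equation}\label{sys}
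iu_t+u_{xx}=\alpha uv,\qquad v_t+v_{xxx}-6vv_x=\gamma(|u|^2)_x.
\end{equation}
A solution is called smooth if it belongs to $C([0,T];H^k\times H^k)$ for all $k$. Sections \ref{spaces}--\ref{seccoup} prove the following bound.

\begin{prop}\label{apriori}
Let $R\ge1$ and $T\le1$. Every smooth solution of \eqref{sys} on $[0,T]$ with $\|u_0\|_{H^{-3/16}}+\|v_0\|_{H^{-3/4}}\le R$ satisfies
$$\sup_{0\le t\le T}\big(\|u(t)\|_{H^{-3/16}}+\|v(t)\|_{H^{-3/4}}\big)\le C(R).$$
\end{prop}

Let $U^2,V^2$ be the spaces of \cite{KT,HHK} adapted to $e^{it\partial_x^2}$, with smooth modulation cutoffs $Q_{\le L}$, $Q_{>L}$. Their analogues for $e^{-t\partial_x^3}$ are written $V^2_{\Ai}$ and $Q^{\Ai}_{\le L}$. Put $\|\psi\|_{U^2(I)}=\|1_I\psi\|_{U^2}$. We use the following standard facts, which come from \cite[\S2]{HHK} and the Strichartz and bilinear estimates for free waves. If $\psi$ is supported in $I\times\R$, then
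\begin{equation}\label{str}
\|\psi\|_{L^\infty_tL^2_x}+|I|^{-\frac18}\|\psi\|_{L^4_{t,x}}+|I|^{-\frac14}\|\psi\|_{L^2_tL^\infty_x}+L^{\frac12}\|Q_{>L}\psi\|_{L^2_{t,x}}\lesssim\|\psi\|_{V^2}\lesssim\|\psi\|_{U^2},
\end{equation}
and the first three bounds also hold for $Q_{\le L}\psi$. For disjoint frequency intervals $J$,
\begin{equation}\label{bil}
\||D|^{1/2}(\psi_1\bar\psi_2)\|_{L^2_{t,x}}\lesssim\|\psi_1\|_{U^2}\|\psi_2\|_{U^2},\qquad\sum_J\|P_J\psi\|_{U^2}^2\lesssim\|\psi\|_{U^2}^2.
\end{equation}
If $iy_t+y_{xx}=F$ on $I=[t_0,t_1)$, then
\begin{equation}\label{duh}
\|y\|_{U^2(I)}\lesssim\|y(t_0)\|_{L^2}+\sup_{\|\psi\|_{V^2}\le1}\Big|\int_I\int F\bar\psi\,dxdt\Big|.
\end{equation}
Finally, a linear map bounded by $C_1\|\psi\|_{U^2}$ and by $C_2\|\psi\|_{L^\infty_tL^2_x}$ is bounded on $V^2$ with norm $\lesssim C_1\log(2+C_2/C_1)$ \cite[Proposition 2.20]{HHK}. We refer to this as interpolation.

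Take a nonzero Schwartz function $\phi\ge0$ with $\hat\phi$ supported in $[-1,1]$, and let $\Psi(x)=\int_{-\infty}^x\phi*(1+y^2)^{-1}$. Then $\Psi'\sim(1+x^2)^{-1}$ and $|\Psi''|+|\Psi'''|\lesssim\Psi'$.

\begin{lemma}\label{mult}
Let $\Phi(t,x)$ be $\Psi$ or $\Psi'$ evaluated at $(x+3\sigma t-x_0)/\ell$, where $\sigma,x_0\in\R$. If $\psi$ is supported in $I\times\R$ and $|I|\le\ell^2$, then $\|\Phi\psi\|_{V^2}\lesssim\|\psi\|_{U^2}$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
By Galilean invariance we may take $\sigma=0$. By the atomic structure we may take $\psi$ to be a free wave on $I$. Then $(i\partial_t+\partial_x^2)(\Phi\psi)=2\Phi_x\psi_x+\Phi_{xx}\psi$. The second term, and the part of the first where $\psi$ has frequency $\lesssim1/\ell$, are $O(|I|\ell^{-2}\|\psi\|_{L^\infty_tL^2_x})$ in $L^1_tL^2_x$.

Let $\psi^\nu$ be a dyadic piece of frequency $\nu\gg1/\ell$. Then $\Phi_x\psi^\nu_x$ has frequency $\sim\nu$. By the dual local smoothing estimate, its Duhamel integral over $I'\subset I$ has $L^2$ norm
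$$\lesssim\nu^{-1/2}\|\Phi_x\psi^\nu_x\|_{L^1_xL^2_t(I')}\lesssim\nu^{-1/2}\||\Phi_x|^{1/2}\psi^\nu_x\|_{L^2(I'\times\R)}.$$
Square, sum over a partition of $I$ and over $\nu$, and apply the local smoothing estimate.
\end{proof}

We now fix the parameters. Let $\kappa$ be a large power of $2^{35}$ and put
$$K=\kappa^{19/35},\qquad\Lambda=K^2,\qquad\ul=u_{\le\Lambda}.$$
What matters about the exponent is that $13/24<19/35<6/11$. A \emph{scale} is a number $N\ge2^{-100}K$ such that $N^2$ is dyadic. Define
$$\delta_N=\min\{1,N/\kappa\},\quad m_N=N^{-1/2}\delta_N^{-3/2},\quad\epsilon_N=(m_N\delta_N)^{1/2}=(N\delta_N)^{-1/4},\quad\ell_N=(\delta_N/m_N)^{1/4}.$$
For every scale,
\begin{equation}\label{par}
m_N\sim N^{-1/2}+\kappa^{3/2}N^{-2},\qquad m_N\le N^{1-c},\qquad K^{-1/2}\le\delta_N^{1/2}\le\ell_N\le N\delta_N.
\end{equation}
A weight $\Phi$ is \emph{admissible} for $I$ if $\Phi=1$, or if $\Phi$ is as in Lemma \ref{mult} with $\ell^2\ge\max\{|I|,1/K\}$. Its spatial frequencies are then at most $K^{1/2}$.

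Let $C_*$ be a large constant. Put $\omega^0_\Lambda=R$ and $\omega^0_\mu=\mu^{-3/16}\|P_\mu u_0\|_{L^2}$ for $\mu>\Lambda$. For $\lambda\ge\Lambda$ define
$$\omega_\lambda=C_*\sup_{\mu\ge\Lambda}\min\{\lambda/\mu,\mu/\lambda\}^{1/16}\omega^0_\mu,\qquad b_\lambda=\lambda^{3/16}\omega_\lambda,\qquad B=\|\omega\|_{l^2},\qquad A=C_*B^2,$$
and let $b_\lambda=b_\Lambda$ for $\lambda<\Lambda$. Then $B\sim C_*R$, and $2^{1/8}\le b_{2\lambda}/b_\lambda\le2^{1/4}$ for $\lambda\ge\Lambda$. Until the end of Section \ref{seccoup}, implicit constants do not depend on $R,C_*,\kappa$. We choose $\kappa$ last, so powers of $A$ and of $\log\kappa$ can be absorbed in a factor $\kappa^{-c}$ or $N^{-c}$.

The first bootstrap hypothesis is that, for intervals $I\subset[0,T)$,
\begin{equation}\label{H1}\tag{H1}
\begin{aligned}
\|\ul\|_{U^2(I)}&\le A^2b_\Lambda&&\text{if }|I|\le1/\kappa,\\
\|u_\lambda\|_{U^2(I)}&\le b_\lambda&&\text{if }\lambda\ge\Lambda/4,\ |I|\le\delta_n.
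\end{aligned}
\end{equation}
It implies $\|u_{\le\lambda}\|_{U^2(I)}\lesssim A^2b_\lambda$ for all $\lambda$ when $|I|\le1/\kappa$. Write
$$|u|^2=|\ul|^2+\sum_{\lambda>\Lambda}(\rho_\lambda+\tilde\rho_\lambda),\quad\rho_\lambda=\mathrm{Re}\big(u_\lambda\overline{(u_\lambda+2u_{\lambda/2}+2u_{\lambda/4})}\big),\quad\tilde\rho_\lambda=2\mathrm{Re}(u_\lambda\overline{u_{\le\lambda/8}}),$$
and set
\begin{equation}\label{deff}
f^\sharp=\gamma\partial_x\Big(|\ul|^2+\sum_{K<n\le\kappa}\rho_\lambda+\sum_{n>\kappa}(1-P_{\le n/16})\rho_\lambda+\sum_{\lambda>\Lambda}\tilde\rho_\lambda\Big).
\end{equation}
The rest of $\gamma\partial_x|u|^2$ carries the unbounded part of the mass. We remove it using its oscillation in time.

\begin{lemma}\label{decomp}
Assume \eqref{H1}. There are real $r\in H^1_tH^\infty_x$ and $f^\flat\in L^2_tH^\infty_x$ such that $\gamma\partial_x|u|^2=r_t+r_{xxx}+f^\sharp+f^\flat$ on $[0,T)$ and
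$$\|r\|_{L^\infty_tL^2_x}+\|r\|_{L^2_tW^{1,\infty}_x}\lesssim B^2\kappa^{-1/4},\qquad\|f^\flat\|_{L^2_tH^{-3/4}}\lesssim B^2.$$
Moreover $\|f^\sharp\|_{L^2(I;H_N^{-5/4})}\lesssim N^{1/4-c}\delta_N^{-1/2}$ for every scale $N$ and $|I|\le\delta_N$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
For $n>\kappa$ let $F_\lambda(\tau,\xi)$ be the space-time Fourier transform of $1_{[0,T)}P_{\le n/16}\rho_\lambda$. By \eqref{str} and \eqref{bil}, $\|(1+|\xi|)^{1/2}F_\lambda\|_{L^2}\lesssim b_\lambda^2$. Define
$$\hat r=\gamma\sum_{n>\kappa}\frac{\xi}{\tau-\xi^3}1_{|\tau|>\lambda|\xi|/8}F_\lambda,\qquad\widehat{f^\flat}=\gamma\sum_{n>\kappa}i\xi1_{|\tau|\le\lambda|\xi|/8}F_\lambda.$$
In the first sum $|\tau-\xi^3|\sim|\tau|$. By Cauchy--Schwarz in $\tau$, respectively in $\xi$, each summand of $r$ has norm $\lesssim\lambda^{-1/2}b_\lambda^2=\lambda^{-1/8}\omega_\lambda^2$ in $L^\infty_tL^2_x$, respectively in $L^2_tW^{1,\infty}_x$.

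In the second sum, restrict to $|\xi|\sim\nu$ with $\nu\in2^{\mathbb Z}$, $\nu\le n$. The frequencies of the two factors of $\rho_\lambda$ satisfy $|\xi_1^2-\xi_2^2|\ge\lambda|\xi|/2$, so one factor has modulation $\gtrsim\lambda\nu$. By \eqref{str} and Bernstein's inequality, this part of $F_\lambda$ has $L^2$ norm $\lesssim\nu^{1/2}(\lambda\nu)^{-1/2}b_\lambda^2$. Summation in $\nu$ bounds the summand of $f^\flat$ in $L^2_tH^{-3/4}$ by $n^{1/4}\lambda^{-1/2}b_\lambda^2=\omega_\lambda^2$.

For $f^\sharp$, cut $I$ into intervals on which \eqref{H1} applies and use \eqref{bil}. Note that $|\xi|^{1/2}(N+|\xi|)^{-5/4}\le(N+|\xi|)^{-3/4}$ and that $\tilde\rho_\lambda$ has frequency $\sim\lambda$. The four terms of \eqref{deff} therefore contribute at most $A^C$ times
$$N^{-3/4}(\kappa\delta_N)^{1/2}K^{3/4},\qquad(\kappa/N)^{3/4},\qquad1,\qquad\kappa^{1/2}K^{-3/4}.$$
Each of these is $\lesssim N^{1/4-c}\delta_N^{-1/2}$, because $\kappa^{1/2+c}\le K\le\kappa^{2/3-c}$.
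\end{proof}

From now on we work with $q=v-r$, which solves
\begin{equation}\label{eqq}
q_t+q_{xxx}-6qq_x=f^\sharp+f^\flat+6(rq)_x+6rr_x.
\end{equation}

\section{Morawetz estimate for the KdV equation}\label{secmor}
In this section we assume \eqref{H1}, and that for some $T'\le T$
\begin{equation}\label{H2}\tag{H2}
\sup_{0\le t\le T'}\|q(t)\|_{H^{-3/4}_\kappa}\le A.
\end{equation}
All time intervals are contained in $[0,T']$. Fix a scale $N$ and let $a=\eta_0N$, where the absolute constant $\eta_0$ is chosen in Lemma \ref{flux}. Define
$$\mathcal M(\varphi)=-\tfrac12\varphi_{xx}+\tfrac14\varphi_x^2-ae^{-\varphi}\varphi_x+\tfrac14a^2(e^{-2\varphi}-1),\qquad\mathcal S=-2(\partial_x+a)^{-2}=\mathcal M'(0)^{-1}.$$
We use the notation
$$p=\varphi_x,\qquad W=p^2+N^2\varphi^2,\qquad G(\varphi)=\tfrac32a^2(e^{-2\varphi}-1).$$

\begin{lemma}\label{subst}
There is a real $\varphi$, depending on $N$, with $q=\mathcal M(\varphi)=-\frac12(\partial_x+a)^2\varphi+O(W)$ and
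\begin{equation}\label{phibd}
\|q\|_{H^{-1}_N}\sim\|\varphi\|_{H^1_N}\le N^{-1/4}\|\varphi\|_{H_N^{5/4}}\lesssim m_N^{1/2}\|q\|_{H^{-3/4}_\kappa},\qquad\|\varphi\|_{L^\infty}\lesssim N^{-c}.
\end{equation}
With $\vartheta=A(m_N/N)^{1/2}$ and $s\in\{3/4,1\}$,
\begin{equation}\label{lin}
\|\varphi-\mathcal Sq\|_{H^{5/4}_N}\lesssim\vartheta\|\varphi\|_{H^{5/4}_N},\qquad\|\mathcal M'(\varphi)^{-1}-\mathcal S\|_{H_N^{s-2}\to H_N^s}\lesssim\vartheta.
\end{equation}
It solves
\begin{equation}\label{eqphi}
\varphi_t+\varphi_{xxx}=\tfrac12p^3+G(\varphi)p+6rp+h,\qquad h=\mathcal M'(\varphi)^{-1}(f^\sharp+f^\flat+g),
\end{equation}
where, for $|I|\le\delta_N$,
\begin{equation}\label{gh}
\|g\|_{H^{-1}_N}\lesssim\|r_x\|_{L^\infty}(\|q\|_{H^{-1}_N}+N^{-1}),\qquad\|6rp+h\|_{L^2(I\times\R)}\lesssim Am_N^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof}]
We have $\|q\|_{H_N^{-3/4}}\le N^{1/4}m_N^{1/2}\|q\|_{H^{-3/4}_\kappa}$. After rescaling to $a=1$, the $H^{-3/4}$ norm of $q$ is therefore $\lesssim\vartheta\le N^{-c}$. The map $\mathcal M:H^{5/4}\to H^{-3/4}$ is analytic. Also $\mathcal M'(\varphi)-\mathcal M'(0)$ has norm $O(\|\varphi\|_{H^{5/4}})$ from $H^s$ to $H^{s-2}$, since $H^{1/4}\cdot H^{-1/4}\subset H^{-5/4}$ and $L^2\cdot L^2\subset H^{-1}$. The inverse function theorem gives $\varphi$, \eqref{phibd} and \eqref{lin}; for the equivalence in \eqref{phibd} use $\|W\|_{H^{-1}_N}\lesssim N^{-1/2}\|\varphi\|_{H^1_N}^2$. By ellipticity $\varphi\in H^1_tH^\infty_x$.

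Let $w=(ae^{-\varphi}-p)/2$, so that $q=w_x+w^2-a^2/4$. Direct differentiation gives
\begin{align*}
q_t+q_{xxx}-6qq_x&=(\partial_x+2w)\big(w_t+w_{xxx}-6(w^2-a^2/4)w_x\big),\\
w_t+w_{xxx}-6(w^2-a^2/4)w_x&=-\tfrac12(\partial_x+ae^{-\varphi})\big(\varphi_t+\varphi_{xxx}-\tfrac12p^3-Gp\big).
\end{align*}
The composition of the two first order operators is $\mathcal M'(\varphi)$. Thus \eqref{eqq} gives \eqref{eqphi} with
$$g=6(rq)_x+6rr_x-6\mathcal M'(\varphi)(rp)=6rr_x+3(r_xp)_x+r_x\big(G-\tfrac32p^2\big).$$
The bound for $g$ follows. The last bound follows from Lemma \ref{decomp} and $\|h\|_{L^2}\lesssim N^{-3/4}\|f^\sharp+f^\flat+g\|_{H_N^{-5/4}}$.
\end{proof}

Let $N^2/100\le|\sigma|\le100N^2$ and put $Z=\varphi_{xx}+\sigma\varphi$. Consider the densities
$$e=p^2+\mathcal U(\varphi),\qquad\mathcal U(\varphi)=a^2(e^{-\varphi}-1)^2-\theta(2\cosh\varphi-2),\qquad\theta\in\{0,a^2+\sigma\}.$$

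\begin{lemma}\label{flux}
One has $e_t+e_{xxx}=\mathcal J_x+(2p\partial_x+\mathcal U'(\varphi))(6rp+h)$, where
$$\mathcal J=3p_x^2+\tfrac34p^4+\big(G+\tfrac32\mathcal U''\big)p^2+\int_0^\varphi G\,\mathcal U'.$$
If $\theta=a^2+\sigma$ and $\eta_0$ is small enough, then pointwise
$$\mathcal J-3\sigma e=\mathcal J^+-3\sigma(\varphi^2)_{xx}+\partial_xO(W^{3/2}),\qquad\mathcal J^+\gtrsim Z^2+W^2.$$
\end{lemma}
\begin{proof}[\textbf{Proof}]
Leaving out the contribution of $6rp+h$, equation \eqref{eqphi} gives
\begin{align*}
(\partial_t+\partial_x^3)p^2&=\partial_x\big(3p_x^2+\tfrac34p^4+Gp^2\big)+G'p^3,\\
(\partial_t+\partial_x^3)\mathcal U(\varphi)&=\partial_x\Big(\tfrac32\mathcal U''p^2+\int_0^\varphi G\,\mathcal U'\Big)+\tfrac12(\mathcal U'-\mathcal U''')p^3.
\end{align*}
Since $\frac12(\mathcal U'-\mathcal U''')=3a^2e^{-2\varphi}=-G'$, the identity follows.

For $\theta=a^2+\sigma$, Taylor expansion in $\varphi$ gives, with bounded constants $c_1,c_2$,
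\begin{align*}
\mathcal J-3\sigma e={}&3(p_x^2-2\sigma p^2+\sigma^2\varphi^2)+\tfrac34p^4-\tfrac32\sigma\varphi^2p^2+\tfrac14\sigma^2\varphi^4\\
&+a^2(c_1\varphi p^2+c_2\sigma\varphi^3)+O\big((\varphi^2+\eta_0^2)W^2\big).
\end{align*}
Now insert
\begin{align*}
p_x^2-2\sigma p^2+\sigma^2\varphi^2&=Z^2-\sigma(\varphi^2)_{xx},&3\sigma\varphi^2p^2&=p^4+3\varphi p^2Z-(\varphi p^3)_x,\\
\sigma\varphi^3&=2\varphi p^2+\varphi^2Z-(\varphi^2p)_x,&3\sigma\varphi p^2&=3p^2Z-(p^3)_x.
\end{align*}
We obtain the claimed form with
$$\mathcal J^+=3Z^2+\tfrac14(p^4+\sigma^2\varphi^4)+O\big((|\varphi|+\eta_0^2)(Z^2+W^2)\big),$$
where the last constant does not depend on $\eta_0$.
\end{proof}

Define the translation invariant norm
$$\|F\|_{N,\sigma}^2=\sup_{x_0\in\R}\ell_N^{-1}\iint_{|x+3\sigma t-x_0|\le\ell_N}|F|^2\,dxdt.$$
We use Lemma \ref{flux} in two settings:
\begin{itemize}
\item[(E)] $N\ge\kappa$, $\theta=0$, $\Phi=1$, $I=[0,t)$;
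\item[(M)] $N$ any scale, $\theta=a^2+\sigma$, $\Phi=\Psi((x+3\sigma t-x_0)/\ell_N)$, $|I|\le\delta_N$.
\end{itemize}
In both, $\Phi$ is admissible for $I$ and $|I|\le\delta_N$. Put
\begin{gather*}
\mathcal F[f]=\int\Phi\,(2p\partial_x+\mathcal U'(\varphi))\mathcal M'(\varphi)^{-1}f\,dx,\\
\mathcal E_N=\Big|\int_I\mathcal F[f^\sharp]\,dt\Big|+\int_I\|q\|_{H_N^{-1}}\|f^\flat\|_{H_N^{-1}}\,dt.
\end{gather*}
By Lemma \ref{subst}, $|\mathcal F[f]|\lesssim\|q\|_{H^{-1}_N}\|f\|_{H^{-1}_N}$.

\begin{lemma}\label{mor}
In the settings {\rm(E)} and {\rm(M)} respectively,
\begin{align}
\|q(t)\|_{H_N^{-1}}^2&\lesssim\|q(0)\|_{H_N^{-1}}^2+\mathcal E_N+\int_I\|r_x\|_{L^\infty}(\|q\|_{H_N^{-1}}^2+N^{-2})\,dt',\label{energy}\\
\|1_I(|Z|+W)\|_{N,\sigma}^2&\lesssim m_N\Big(1+\sup_{t\in I}\|q\|_{H^{-3/4}_\kappa}^2\Big)+\sup_{x_0}\mathcal E_N.\label{morawetz}
\end{align}
\end{lemma}
\begin{proof}[\textbf{Proof}]
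By Lemma \ref{flux},
\begin{align*}
\frac d{dt}\int\Phi e\,dx={}&\int\big(\Phi_{xxx}e-\Phi_x(\mathcal J-3\sigma e)\big)dx+\mathcal F[f^\sharp+f^\flat+g]\\
&+6\int\big(\Phi r_x(2p^2-e)-\Phi_xre\big)dx.
\end{align*}
In the setting (E), $\int e\,dx\sim\|q\|_{H^{-1}_N}^2$, and \eqref{energy} follows from \eqref{gh}.

In the setting (M), we have $|e|\lesssim W$. The boundary terms, and the terms containing $r$ or $g$, are controlled by \eqref{phibd}, \eqref{gh} and $\ell_N^{-1}\|r\|_{L^1(I;L^\infty)}\le\|r\|_{L^2_tL^\infty_x}$. After integration by parts, the first integral is at most
$$\int\Phi_x\big(-c(Z^2+W^2)+C\ell_N^{-2}W+C\ell_N^{-1}W^{3/2}\big)dx\le-\frac c2\int\Phi_x(Z^2+W^2)\,dx+C\ell_N^{-4}.$$
Since $|I|\ell_N^{-4}\le m_N$, this gives \eqref{morawetz}.
\end{proof}

The last bootstrap hypothesis is that, for all scales $N$, all $\sigma$ as above, and $|I|\le\delta_N$,
\begin{equation}\label{H3}\tag{H3}
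\|1_I(|Z|+W)\|_{N,\sigma}\le Am_N^{1/2}.
\end{equation}

\section{Trilinear estimates}\label{sectri}
Assume \eqref{H1}--\eqref{H3}. In this section $\Phi$ is admissible for $I$, the functions $\psi_1,\psi_2$ are supported in $I\times\R$, and
$$\mathcal I(F)=\Big|\iint\Phi F\psi_1\bar\psi_2\,dxdt\Big|\Big/\big(\|\psi_1\|_{U^2}\|\psi_2\|_{U^2}\big).$$

Let $N$ be a scale and $|I|\le\delta_N$. Suppose $z$ is obtained from the corresponding $\varphi$ by a smooth multiplier of size $N^2$ supported in $|\xi|\sim N$. Extend $z$ outside $I$ by free Airy waves and let $z^{\rm lo}=Q^{\Ai}_{\le\eta N^3}z$. By \eqref{eqphi},
\begin{equation}\label{zhi}
z^{\rm hi}:=z-z^{\rm lo}=\mathcal K\big(1_I(\tfrac12p^3+Gp+6rp+h)\big),
\end{equation}
where $\mathcal K$ is a space-time multiplier of size $N^{-1}$ supported in $|\xi|\sim N$. Indeed, $(\partial_t+\partial_x^3)^{-1}(1-Q^{\Ai}_{\le\eta N^3})$ has size $N^{-3}$ at these frequencies, by scaling. Note that $|Gp|\lesssim NW$.

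Let $\xi,\xi_1,\xi_2$ denote frequencies of $z,\Phi\psi_1,\psi_2$. The resonance function is $\xi(\xi^2+\xi_1+\xi_2)$. If $|\xi^2+\xi_1+\xi_2|\gtrsim N^2$ on the supports and $\eta$ is small, then in $\mathcal I(z^{\rm lo})$ either $\Phi\psi_1$ or $\psi_2$ has modulation $\gtrsim N^3$. Put that factor in $L^2_{t,x}$, the other in $L^2_tL^\infty_x$, and $z^{\rm lo}$ in $L^\infty_tL^2_x$. Lemma \ref{mult} and \eqref{str} then give
\begin{equation}\label{zlo}
\mathcal I(z^{\rm lo})\lesssim AN^{-1/2}m_N^{1/2}|I|^{1/4}.
\end{equation}

\begin{lemma}\label{nonres}
Let $M$ be a dyadic scale and $\max\{|I|,1/\kappa\}\le\delta\le\delta_M$. If $\psi_1,\psi_2$ have frequencies at most $M^2/100$, then
$$\mathcal I(q_M)+\mathcal I(v_M)\lesssim A^2m_M\delta^{1/2}.$$
\end{lemma}
\begin{proof}[\textbf{Proof}]
Take $N=M$ and write $q_M=z+P_MO(W)$ with $z=-\frac12P_M(\partial_x+a)^2\varphi$. By \eqref{phibd} and the Sobolev inequality,
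$$\|W\|_{L^1}\lesssim A^2m_M,\qquad\|p\|_{L^3}^3\lesssim M^{-1/4}\|p\|_{H_M^{1/4}}^3\lesssim A^2Mm_M.$$
By \eqref{zhi} and \eqref{gh}, $q_M-z^{\rm lo}$ is the sum of a function of norm $\lesssim A^2m_M$ in $L^\infty_tL^1_x$ and one of norm $\lesssim AM^{-1}m_M^{1/2}$ in $L^2_{t,x}$. Hence \eqref{str} and \eqref{zlo} give
$$\mathcal I(q_M)\lesssim A^2m_M\delta^{1/2}+AM^{-1/2}m_M^{1/2}\delta^{1/4}.$$
The first term dominates, because $Mm_M\delta^{1/2}\ge(\kappa\delta)^{1/2}\ge1$. Finally, Lemma \ref{decomp} gives
\begin{equation}\label{rM}
\mathcal I(r_M)\lesssim B^2\kappa^{-1/4}M^{-1}|I|^{1/2}
\end{equation}
for every $M$, and $M^{-1}\le m_M$.
\end{proof}

The next estimate covers the resonant interaction.

\begin{lemma}\label{res}
Let $n=\lambda^{1/2}$ be a scale, $|I|\le\delta_n$ and $M\le\lambda/64$. If $\psi_1,\psi_2$ have frequencies in $\lambda/8\le|\xi|\le8\lambda$, then
$$\mathcal I(q_M)\lesssim A\min\{\epsilon_n^{3/4},\ \epsilon_n(1+n/M)^{1/2}\}.$$
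\end{lemma}
\begin{proof}[\textbf{Proof}]
Take $N=n$. Let $\ell$ be the width of $\Phi$, with $\ell=\infty$ if $\Phi=1$. Put
$$\delta=\min\{\delta_n,\ell^2\}\ge|I|,\qquad M'=M+\delta^{-1/2},\qquad\ell'=M'\delta_n+\ell_n.$$
The function $\Phi q_M$ has frequency $\lesssim M'$. By the square sum in \eqref{bil}, we may assume that both $\psi_j$ have frequencies within $O(M')$ of one point $k$, with $\lambda/8\le|k|\le8\lambda$. Set $\sigma=-2k/3$.

We claim that every $F$ with the frequency support of $q_M$ satisfies
\begin{equation}\label{box}
\mathcal I(F)\lesssim(\ell'/M')^{1/2}\|1_IF\|_{n,\sigma}.
\end{equation}
Choose a real Schwartz function $\zeta$ with small Fourier support and $\int\zeta^3=1$, and let $\zeta_j=\zeta((x-2kt)/\ell'-j)$. By Poisson summation $\sum_j\zeta_j^3=1$. We have
$$[i\partial_t+\partial_x^2,\zeta_j]=2(\partial_x\zeta_j)(\partial_x-ik)+\partial_x^2\zeta_j,\qquad M'/\ell'+\ell'^{-2}\lesssim\delta_n^{-1}.$$
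Duhamel's formula on each step of an atom therefore gives $\sum_j\|\zeta_j\psi_i\|_{U^2}^2\lesssim\|\psi_i\|_{U^2}^2$. Also $\|\zeta_j\Phi F\|_{L^2(I\times\R)}\lesssim\ell'^{1/2}\|1_IF\|_{n,\sigma}$, since $\ell'\geq\ell_n$. We pair $\zeta_j\Phi F$ with $\zeta_j\psi_1\overline{\zeta_j\psi_2}$. If $M\gg\delta^{-1/2}$, the first function has frequency $\sim M$ and we use \eqref{bil}. Otherwise we use the $L^4$ bound in \eqref{str}. Either way we gain $M'^{-1/2}$, and summation in $j$ proves \eqref{box}.

Let $\Theta=\chi(4(D^2-\sigma)/\sigma)$, which is zero if $\sigma<0$. Write
$$q_M=z+F,\qquad z=-\tfrac12\Theta P_M(\partial_x+a)^2\varphi,\qquad F=P_M\Big(O(W)-\frac{(1-\Theta)(\partial_x+a)^2}{2(\partial_x^2+\sigma)}Z\Big).$$
The multiplier acting on $Z$ has size $1$, so $\|1_IF\|_{n,\sigma}\lesssim Am_n^{1/2}$ by \eqref{H3}.

The function $z$ vanishes unless $\sigma>0$ and $M\sim n$. If $\phi_n$ is the kernel of $P_{\le Cn}$, then by Cauchy--Schwarz
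$$|\phi_n*p^3|^2\lesssim n\|p\|_{L^2}^2\,(|\phi_n|*p^4)\lesssim n^2\,|\phi_n|*W^2.$$
Thus \eqref{zhi}, \eqref{gh} and \eqref{H3} give $\|z^{\rm hi}\|_{n,\sigma}\lesssim Am_n^{1/2}$. On the support of $\Theta$ we have $\xi^2\le3\sigma/2$, while $\xi_1+\xi_2=-3\sigma+O(n)$. So \eqref{zlo} applies and gives $\mathcal I(z^{\rm lo})\lesssim A\epsilon_n$.

Applying \eqref{box} to $F+z^{\rm hi}$, we conclude that $\mathcal I(q_M)\lesssim A(\epsilon_n^2+m_n\ell_n/M')^{1/2}$. The first bound follows from $M'\ge\delta_n^{-1/2}$. The second follows from $M'\ge M$ and $\ell_n\le n\delta_n$.
\end{proof}

For every dyadic $M$, let $\mathcal T_n(M)$ be the supremum of $\mathcal I(q_M)+\mathcal I(v_M)$ over $I,\Phi,\psi_1,\psi_2$ as in Lemma \ref{res}.

\begin{coro}
One has
\begin{equation}\label{T}
\mathcal T_n(M)\lesssim A\epsilon_n(1+n/M)^{1/2}\ \text{ for all }M,\qquad\mathcal T_n(M)\lesssim A^2m_M\delta_n^{1/2}\ \text{ for }M\gg n,
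\end{equation}
and for $L\ge n$,
\begin{equation}\label{sumT}
\sum_{M\le L}(M+K^{1/2})\mathcal T_n(M)\lesssim An\epsilon_n+A^2\kappa^{5/8}+A^2(L\delta_n)^{1/2}.
\end{equation}
Under the assumptions of Lemma \ref{res},
\begin{equation}\label{small}
\Big|\iint v_{\le M}\psi_1\bar\psi_2\,dxdt\Big|\le\kappa^{-1/100}\|\psi_1\|_{U^2}\|\psi_2\|_{V^2}.
\end{equation}
\end{coro}
\begin{proof}[\textbf{Proof}]
The bounds \eqref{T} follow from the two lemmas and \eqref{rM}; for $M>\lambda/64$ the second implies the first. For \eqref{sumT} use \eqref{T}, \eqref{par} and
$$\sum_M\min\{M\epsilon_n,\kappa^{3/2}\delta_n^{1/2}/M\}\lesssim(\epsilon_n\delta_n^{1/2}\kappa^{3/2})^{1/2}\le\kappa^{5/8}.$$
By Lemma \ref{res}, \eqref{rM} and interpolation, the constant in \eqref{small} is $\lesssim A\epsilon_n^{3/4}\log^2n+B^2\kappa^{-1/4}$. This suffices, since $\epsilon_K^{3/4}=\kappa^{-9/560}$.
\end{proof}

\section{The estimates for the coupling terms}\label{seccoup}
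We continue to assume \eqref{H1}--\eqref{H3}. We first show that little mass moves between frequencies.

\begin{lemma}\label{comm}
Let $\Pi=P_\lambda$ with $\lambda>\Lambda$, or $\Pi=P_{\le\Lambda}$ with $\lambda=\Lambda$. Let $\psi$ be $\Pi u$ or $\lambda^{-1}\partial_x\Pi u$. For any $I$ and any admissible $\Phi$,
$$\Big|\int_I\int\Phi\,([\Pi,v]u)\,\bar\psi\,dxdt\Big|\lesssim\kappa^{-c}b_\lambda^2.$$
In particular $\sup_{t\le T'}\|\Pi u(t)\|_{L^2}\lesssim b_\lambda/C_*$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Consider $v_M$ with $M\le\lambda/64$. Then only the blocks $u_\mu$ with $\lambda/4\le\mu\le4\lambda$ contribute, in both $u$ and $\psi$. If $\check\Pi$ is the kernel of $\Pi$, then
$$[\Pi,v_M]u(x)=-\int_0^1\!\!\int y\check\Pi(y)\,\partial_xv_M(x-sy)\,u(x-y)\,dyds,$$
which gains a factor $M/\lambda$. Cut $I$ into $O(\delta_n^{-1})$ intervals of length at most $\delta_n$. By \eqref{H1} and \eqref{sumT}, these terms contribute at most
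$$CA^2b_\lambda^2(\lambda\delta_n)^{-1}\big(n\epsilon_n+\kappa^{5/8}+n\delta_n^{1/2}\big).$$
For $n\ge\kappa$ this is $\lesssim A^2b_\lambda^2/n$. For $K\le n\le\kappa$ it is
$$\lesssim A^2b_\lambda^2(\kappa^{5/4}n^{-5/2}+\kappa^{13/8}n^{-3}+\kappa^{1/2}n^{-3/2})\lesssim\kappa^{-c}b_\lambda^2,$$
because $19/35>13/24$.

For $M>\lambda/64$ we estimate the two terms of the commutator separately, with $u$ replaced by $u_{\le CM}$. Lemma \ref{nonres} on $O(\kappa)$ intervals of length at most $1/\kappa$ gives
$$A^C\sum_{M>\lambda/64}\kappa^{1/2}M^{-1/2}b_Mb_\lambda\lesssim A^C(\kappa/\Lambda)^{1/2}b_\lambda^2\lesssim\kappa^{-c}b_\lambda^2.$$
Since $v$ is real, $\frac d{dt}\|\Pi u\|_{L^2}^2=2\alpha\,\mathrm{Im}\int([\Pi,v]u)\overline{\Pi u}\,dx$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{mom}
In the settings {\rm(E)} and {\rm(M)}, if $N\gg K$, then
$$\Big|\int_I\int\Phi\,q\,\partial_x|\ul|^2\,dxdt\Big|\lesssim A^CK^{11/4}\lesssim\kappa^{3/2-c}.$$
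\end{lemma}
\begin{proof}[\textbf{Proof}]
Put $\mathcal C=[P_{\le\Lambda},v]u$ and $j=\mathrm{Im}(\bar\ul\,\ul_x)$. Then
\begin{align*}
\partial_t|\ul|^2&=-2j_x+2\alpha\,\mathrm{Im}(\bar\ul\,\mathcal C),\\
\partial_tj&=-\partial_x\big(2|\ul_x|^2-\tfrac12\partial_x^2|\ul|^2\big)-\alpha v_x|\ul|^2+\alpha\,\mathrm{Re}(\bar{\mathcal C}\ul_x-\bar\ul\,\mathcal C_x).
\end{align*}
We integrate both identities against $\Phi$. Note that $\|\ul\|_{L^2}^2\lesssim b_\Lambda^2$. Since $\Phi_x(t,x-y)\lesssim\Phi_x(t,x)(1+y^2/\ell_N^2)$, we also have $\int\Phi_x|\ul_x|^2\lesssim\Lambda^2\int\Phi_x|\ul|^2$. The terms with $\mathcal C$ are covered by Lemma \ref{comm}, after an integration by parts in the last one.

As $\Phi_t=3\sigma\Phi_x$ and $|\sigma|\gg\Lambda$, the first identity gives $N^2\int_I\int\Phi_x|\ul|^2\lesssim b_\Lambda^2$. The second then gives
$$\Big|\int_I\int\Phi v_x|\ul|^2\Big|\lesssim\Lambda b_\Lambda^2+(N^2\Lambda+\Lambda^2)\int_I\int\Phi_x|\ul|^2\lesssim\Lambda b_\Lambda^2.$$
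The same bound holds for $\int_I\int\Phi_xv|\ul|^2$, because $\|v_{\le8\Lambda}\|_{L^\infty}\lesssim A\Lambda^{5/4}$. It holds for $\int_I\int\Phi r\,\partial_x|\ul|^2$ by Lemma \ref{decomp}. Finally, $\Lambda b_\Lambda^2\le B^2K^{11/4}$ and $19/35<6/11$.
\end{proof}

\begin{prop}\label{force}
In the settings {\rm(E)} and {\rm(M)},
$$\Big|\int_I\mathcal F[f^\sharp]\,dt\Big|\lesssim(Ad_N+N^{-c})m_N,$$
where
$$d_N=B^2\min\{1,\kappa/N\}^{3/2}+\sum_{n>\kappa}\omega_\lambda^2\min\{n/N,N/n\}^{1/2}.$$
\end{prop}
\begin{proof}[\textbf{Proof}]
Let $\bar N=\max\{N,\kappa\}$, so that $m_N=N^{-2}\bar N^{3/2}$. Call a term negligible if it is $\lesssim A^CN^{-2}\bar N^{3/2-c}$. The part of $\mathcal F[f]$ that is linear in $q$ is
$$\mathcal F_0[f]=\int\Phi\big(2\,\partial_x\mathcal Sq\,\partial_x\mathcal Sf+\mathcal U''(0)\,\mathcal Sq\,\mathcal Sf\big)dx.$$
Multiplication by $\Phi$ is bounded on $H_N^{1/4}$. Hence, by \eqref{phibd} and \eqref{lin},
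$$|\mathcal F[f^\sharp]-\mathcal F_0[f^\sharp]|\lesssim\vartheta\|\varphi\|_{H_N^{5/4}}\|f^\sharp\|_{H_N^{-5/4}}\lesssim A^2N^{-1/4}m_N\|f^\sharp\|_{H_N^{-5/4}}.$$
Its integral over $I$ is $\lesssim N^{-c}m_N$ by Lemma \ref{decomp}.

In $\mathcal F_0$ decompose $q=\sum q_M$. The factor $f^\sharp$ may then be restricted to frequencies $\lesssim M+K^{1/2}$, and to frequencies $\sim M$ if $M\gg K^{1/2}$. Including the derivative in \eqref{deff}, the multipliers have total size $(M+K^{1/2})(M+N)^{-2}$. We go through the terms of \eqref{deff}.

\emph{Case 1: $\rho_\lambda$ with $n\le\min\{N,\kappa\}$.} Use \eqref{sumT} on $O(\kappa/n)$ intervals. Since $b_\lambda^2=\omega_\lambda^2n^{3/4}$ and $\epsilon_n=\kappa^{1/4}n^{-1/2}$, the contribution is
$$\lesssim\omega_\lambda^2N^{-2}\big(A\kappa^{5/4}n^{1/4}+A^2\kappa^{13/8}n^{-1/4}+A^2\kappa^{1/2}n^{1/4}N^{1/2}\big).$$
The first term sums to at most $AB^2\kappa^{3/2}N^{-2}\le Ad_Nm_N$. The others are negligible, as $n\ge K\ge\kappa^{1/2+c}$.

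\emph{Case 2: $\rho_\lambda$ with $N<n\le\kappa$.} Now $|I|\le\delta_n$, and the first bound in \eqref{T} gives
$$Ab_\lambda^2\epsilon_nn^{1/2}N^{-3/2}=A\omega_\lambda^2n^{3/4}\kappa^{1/4}N^{-3/2}\le A\omega_\lambda^2\kappa^{3/2}N^{-2}.$$

\emph{Case 3: $(1-P_{\le n/16})\rho_\lambda$ with $n>\kappa$.} Here $\delta_n=1$, $\epsilon_n=n^{-1/4}$ and $M\gtrsim n$. Use the first bound in \eqref{T} for $M\sim n$ and the second for $M\gg n$. The contribution is
$$\lesssim A\omega_\lambda^2n^{3/2}(n+N)^{-2}+A^2\omega_\lambda^2(n+N)^{-3/4}.$$
The first term sums to at most $Ad_NN^{-1/2}\le Ad_Nm_N$. The second is negligible.

\emph{Case 4: $\tilde\rho_\lambda$.} Here $M\sim\lambda$. Lemma \ref{nonres} on $O(\kappa)$ intervals gives the negligible amount
$$A^C\sum_{\lambda>\Lambda}\kappa^{1/2}\lambda^{7/8}(\lambda+N)^{-2}\lesssim A^C\bar N^{-5/8}.$$

\emph{Case 5: $|\ul|^2$.} Here $M\lesssim\Lambda$. Cut $I$ into $O(\kappa\delta_N)$ intervals of length at most $1/\kappa$. For $M\lesssim K$ use \eqref{bil} and $\|q_M\|_{L^2}\lesssim A\kappa^{3/4}$. For $M\gg K$ use Lemma \ref{nonres}. Uniformly under spatial translations of the factors, we get
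$$\Big|\int_I\int\Phi q_M\partial_x|\ul|^2\Big|\lesssim A^C\delta_NX_M,\qquad X_M=\begin{cases}\kappa^{5/4}K^{5/4},&M\lesssim K,\\ \kappa^{1/2}K^{3/4}Mm_M,&M\gg K.\end{cases}$$
Since $\delta_MMm_M=\max\{M,\kappa\}^{1/2}\lesssim K$,
\begin{equation}\label{XM}
\sum_{M\lesssim\Lambda}\delta_{M+K}X_M\lesssim(\kappa^{1/4}K^{9/4}+\kappa^{1/2}K^{7/4})\log\kappa\lesssim\kappa^{3/2-c}.
\end{equation}
If $N\lesssim K$, then $\delta_N\lesssim\delta_{M+K}$, and the whole term is negligible.

If $N\gg K$, replace the symbols of $\mathcal S$ and $\partial_x\mathcal S$ by their values at $\xi=0$. This leaves
$$4\gamma\,\mathcal U''(0)a^{-4}\int_I\int\Phi q\,\partial_x|\ul|^2,$$
which is negligible by Lemma \ref{mom}. In the error, the multipliers have size $N^{-2}\min\{1,(M+K)/N\}$. As $\delta_N\min\{1,(M+K)/N\}\le\delta_{M+K}$, the error is negligible by \eqref{XM}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{apriori}}]
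\emph{Step 1: \eqref{H1} implies \eqref{H2} and \eqref{H3} with $T'=T$.} Suppose that they hold for some $T'$. With $N$ dyadic,
$$\sum_{N\ge\kappa}N^{1/2}\|f\|_{H_N^{-1}}^2\sim\|f\|_{H_\kappa^{-3/4}}^2,\qquad\sum_{N\ge\kappa}d_N\lesssim B^2.$$
Multiply \eqref{energy} by $N^{1/2}=m_N^{-1}$ and sum. Proposition \ref{force}, Lemma \ref{decomp} and Cauchy--Schwarz give
$$\sup_{t\le T'}\|q(t)\|_{H_\kappa^{-3/4}}^2\lesssim R^2+AB^2.$$
Since $d_N\lesssim B^2$ for every scale, \eqref{morawetz} then gives $\|1_I(|Z|+W)\|_{N,\sigma}^2\lesssim(R^2+AB^2)m_N$. For $C_*$ large, \eqref{H2} and \eqref{H3} thus hold with $A/2$ in place of $A$.

To run the continuity argument in $T'$, recall that the solution is smooth, so $\mathcal E_N=O(N^{-2})$ with a constant depending on the solution. By \eqref{morawetz}, \eqref{H3} is therefore a consequence of \eqref{H2} for all but finitely many $N$; here the term $m_N\|q\|^2_{H_\kappa^{-3/4}}$ in \eqref{morawetz} may be replaced by $\|q\|_{H^{-1}_N}^2=O(N^{-2})$, as its proof shows. For each remaining $N$, the functions $Z,W$ are bounded, so the left side of \eqref{H3} is uniformly continuous in $I$. Both hypotheses hold for small $T'$, and hence for $T'=T$.

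\emph{Step 2: improvement of \eqref{H1}.} By Lemma \ref{comm}, $\|u_{\le\lambda}\|_{L^\infty_tL^2_x}\lesssim b_\lambda/C_*$ for all $\lambda$. Let $|I|\le1/\kappa$ and apply \eqref{duh} to $\ul$. The part $v_{\le\kappa}$ of the potential contributes at most
$$C\|v_{\le\kappa}\|_{L^\infty_tL^2_x}\|u_{\le4\Lambda}\|_{L^\infty_tL^2_x}\|\psi\|_{L^1(I;L^\infty)}\lesssim Ab_\Lambda.$$
By Lemma \ref{nonres}, the rest contributes $A^C\sum_{M>\kappa}(M\kappa)^{-1/2}b_M\lesssim b_\Lambda$. So $\|\ul\|_{U^2(I)}\lesssim Ab_\Lambda$.

Next put $a_\lambda=b_\lambda^{-1}\sup_{|I|\le\delta_n}\|u_\lambda\|_{U^2(I)}$. By \eqref{H1}, $a_\lambda\lesssim A^2K$ for all $\lambda$. For $\lambda\ge4^{-100}\Lambda$ apply \eqref{duh} to $u_\lambda$. We use \eqref{small} for $v_{\le\lambda/64}$, and treat $v_{>\lambda/64}$ as in Lemma \ref{comm}. This gives
$$a_\lambda\lesssim C_*^{-1}+\kappa^{-1/100}\max_{\lambda/4\le\mu\le4\lambda}a_\mu.$$
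After one hundred iterations, $a_\lambda\lesssim C_*^{-1}+A^2K/\kappa$ for $\lambda\ge\Lambda/4$.

For $C_*$ large, \eqref{H1} thus holds with its right sides divided by $4$. By \eqref{duh} and the bound on $\|u_{\le\lambda}(T)\|_{L^2}$, it then extends past $T$ by a time depending only on $\|uv\|_{L^\infty_tL^2_x}$. For the same reason it holds for small $T$. So it holds on the whole interval. Lemma \ref{comm} and \eqref{H2} give
$$\|u(t)\|_{H^{-3/16}}\lesssim\Lambda^{3/16}B,\qquad\|v(t)\|_{H^{-3/4}}\lesssim\kappa^{3/4}A,$$
and $A,B,\kappa$ are bounded in terms of $R$.
\end{proof}

Once $v$ is fixed, Lemma \ref{comm} and Step 2 are linear in $u$. They show that the flow of $iy_t+y_{xx}=\alpha vy$ on $[0,T]$ is bounded on $H^{-3/16}$. It is also unitary on $L^2$, so
\begin{equation}\label{neg}
\|u\|_{L^\infty_tH^s}\le C(R)\|u_0\|_{H^s},\qquad-3/16\le s\le0.
\end{equation}

\section{Persistence of regularity}\label{secpers}
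We use two results from the local theory.

The first is due to Ban--Chen--Zhang \cite{BCZ1,BCZ2}. For $(s_1,s_2)$ in \eqref{range}, data in a ball of $H^{s_1}\times H^{s_2}$ have solutions on a common time interval. These depend Lipschitz continuously on the data, and agree with the smooth solution as long as that exists. At the endpoint, the solution of \cite{BCZ2} is bounded in the space called $Z$ there. Undoing the scaling, this gives
\begin{equation}\label{V}
\|v_{\le M_0}\|_{L^2_xL^\infty_t}+\Big(\sum_{M>M_0}M^{2s_2}\|v_M\|_{V^2_{\Ai}}^2\Big)^{1/2}\le C
\end{equation}
on the interval of existence, with $s_2=-3/4$ and with $M_0,C$ depending only on the ball.

The second concerns the Bourgain spaces $X^{s,\theta}$ and $Y^{l,\theta}$ of the Schr\"odinger and Airy equations. Let $s>-3/16$ and $l\ge l_0>-3/4$. For suitable $1/2<\theta<\theta'$ close to $1/2$,
\begin{equation}\label{xsb}
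\begin{aligned}
\|uv\|_{X^{s,\theta'-1}}&\lesssim\|u\|_{X^{s,\theta}}\|v\|_{Y^{l,\theta}}&&\text{if }s<l+2,\\
\|\partial_x|u|^2\|_{Y^{l,\theta'-1}}&\lesssim\|u\|_{X^{s,\theta}}^2&&\text{if }l<\min\{4s,s+1\},\\
\|\partial_x(vw)\|_{Y^{l,\theta'-1}}&\lesssim\|v\|_{Y^{l_0,\theta}}\|w\|_{Y^{l,\theta}}+\|v\|_{Y^{l,\theta}}\|w\|_{Y^{l_0,\theta}}.
\end{aligned}
\end{equation}
See \cite[Lemmas 3.2--3.4]{Wu} and \cite{KPV96}. The last estimate follows from its case $l=l_0$.

In this section $(s_1,s_2)$ satisfies \eqref{range}, and $(u,v)$ is a smooth solution on $I=[0,T]$, $T\le1$. Implicit constants may now depend on $s_1,s_2$ and $\|(u_0,v_0)\|_{H^{s_1}\times H^{s_2}}$, and ``bounded'' has the same meaning. By Proposition \ref{apriori}, the endpoint local theory can be iterated over $I$. So \eqref{V} holds on $I$ with $-3/4$ in place of $s_2$. By \eqref{H1}, $\|u_{\le\lambda}\|_{U^2(I)}\lesssim\lambda^{3/16}$. Put $s_*=\min\{4s_1,s_1+1\}$.

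\begin{lemma}\label{interior}
Let $-3/4<l\le s_2$, $l<s_*$, $s\le s_1$ and $s<l+2$. Then $(u,v)$ is bounded in $X^{s,\theta}\times Y^{l,\theta}$ on $I$ for some $\theta>1/2$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Apply the Lipschitz bound at the endpoint to $(u,v)$ and its spatial translates. For $0<\varepsilon<1$,
$$\|f\|_{H^{s+\varepsilon}}^2\sim\|f\|_{H^s}^2+\int_0^1\|f(\cdot+y)-f\|_{H^s}^2\,y^{-1-2\varepsilon}dy.$$
So the solution is bounded in $H^{-3/16+\varepsilon}\times H^{-3/4+\varepsilon}$ for small $\varepsilon$. At this point all of \eqref{xsb} holds, and the solution is bounded in the corresponding Bourgain spaces. Now raise the regularity of $u$ by the first estimate, and that of $v$ by the other two, in turn. Each step is linear in the higher norm, and finitely many steps suffice.
\end{proof}

\begin{lemma}\label{raiseu}
If \eqref{V} holds on $I$, then $u$ is bounded in $L^\infty_tH^{s_1}$.
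\end{lemma}
\begin{proof}[\textbf{Proof}]
By \eqref{neg} we may assume $s_1>0$; then $\|u(t)\|_{L^2}$ is conserved. Let $M\gg M_0$. The bilinear estimates for transversal free waves, local smoothing and interpolation give
\begin{equation}\label{trans}
\|v_M\psi\|_{L^2_{t,x}}\lesssim M^{-1-s_2+\eta}\|\psi\|_{V^2},\qquad\|v_Mv_{\le M'}\|_{L^2_{t,x}}\lesssim M^{-1-s_2+\eta}M'^{3/4},
\end{equation}
if $\psi$ has frequency $\ll M^2$ and $M'\ll M$. These bounds are stable under space-time translations of either factor.

For large $\lambda$ put $\lambda'=2^{-10}\lambda$, $u'=u_{\le\lambda'}$ and $v'=\sum_{\lambda/4\le M\le4\lambda}v_M$. Extend $u',v'$ outside $I$ by free waves. Let $L=\eta\lambda^3$ and
$$z_\lambda=\alpha(i\partial_t+\partial_x^2)^{-1}Q_{>L}P_\lambda(v'u'),\qquad y_\lambda=u_\lambda-z_\lambda,\qquad\Gamma_\lambda=1+\sup_{t\in I}\|\widehat{u_{\le\lambda}}(t)\|_{L^1}.$$
The multiplier in $z_\lambda$ has size $\lambda^{-3}$, so
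\begin{equation}\label{zbd}
\|z_\lambda\|_{L^\infty_tL^2_x}\lesssim\lambda^{-3}\Gamma_\lambda\|v'\|_{L^\infty_tL^2_x}.
\end{equation}
We claim that, with an absolute constant $C$,
\begin{equation}\label{ybd}
\begin{aligned}
\|y_\lambda\|_{U^2(I)}\le{}&C\kappa^{-1/100}\sum_{\lambda/4\le\mu\le4\lambda}\|y_\mu\|_{U^2(I)}\\
&+O\Big(\|y_\lambda(0)\|_{L^2}+\lambda^{-1/8}\sum_{\mu\gtrsim\lambda}\|u_\mu\|_{L^\infty_tL^2_x}+\Gamma_\lambda\lambda^{-3-s_2-c}\Big).
\end{aligned}
\end{equation}
On $I$ we have
$$(i\partial_t+\partial_x^2)y_\lambda=\alpha P_\lambda\big(v_{\le\lambda'}u+v_{>\lambda'}u_{>\lambda'}+Q_{\le L}(v'u')\big).$$
We test this against $\psi$ as in \eqref{duh}, with $\psi$ of frequency $\sim\lambda$ and supported in $I\times\R$. In the first term, write $u_\mu=y_\mu+z_\mu$. Use \eqref{small} for $y_\mu$, and $\|v_{\le\lambda'}z_\mu\|_{L^2_{t,x}}\lesssim\Gamma_\lambda\lambda^{-13/4-s_2+\eta}$ from \eqref{trans}. In the second term the two frequencies are comparable, and the first bound in \eqref{trans} applies.

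The third term gives $\iint v'u'\overline{Q_{\le L}\psi}$. By \eqref{str} and \eqref{trans},
$$\|Q_{>L}u'\|_{L^2_{t,x}}\lesssim\lambda^{-3}\|P_{\le\lambda'}(uv)\|_{L^2(I\times\R)}\lesssim\lambda^{-3+15/16}.$$
So \eqref{trans} allows us to replace $u'$ by $Q_{\le L}u'$. Then $Q^{\Ai}_{\le L}v'$ does not contribute. By the equation for $v$, as in \eqref{zhi}, we are left with
$$\int_I\int(3v^2+\gamma|u|^2)\,\mathcal G\,dxdt,$$
where $\mathcal G$ is obtained from $Q_{\le L}u'\,\overline{Q_{\le L}\psi}$ by a multiplier of size $\lambda^{-2}$. It has spatial frequency $\sim\lambda$ and time frequency $\lesssim L$. By \eqref{bil} and interpolation, $\|\mathcal G\|_{L^2_{t,x}}\lesssim\lambda^{-9/4}$. With Bernstein's inequality, the term $|u|^2$ thus contributes $\lambda^{-7/4}\sum_{\mu\gtrsim\lambda}\|u_\mu\|_{L^\infty_tL^2_x}$.

Consider $v_{M_1}v_{M_2}$ with $M_1\ge M_2$, so that $M_1\gtrsim\lambda$. If $M_2\le M_0$, use the second bound in \eqref{trans} and the $L^2$ bound for $\mathcal G$. Otherwise note that $|\xi_1^3+\xi_2^3|\gtrsim\lambda M_1^2\gg L$, so one factor has Airy modulation $\gtrsim\lambda M_1^2$. By \eqref{str} and \eqref{trans},
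$$\|\mathcal Gv_{M_2}\|_{L^2_{t,x}}\lesssim\Gamma_\lambda\lambda^{-2+3/8},\qquad\|\mathcal Gv_{M_1}\|_{L^2_{t,x}}\lesssim\Gamma_\lambda\lambda^{-2}M_1^{-1-s_2+\eta},$$
also after a modulation cutoff on $v_{M_j}$. The contribution is therefore
$$\lesssim\Gamma_\lambda\lambda^{-5/2}M_1^{-1-s_2}\big(\lambda^{3/8}+M_2^{3/4}M_1^{-1+\eta}\big).$$
Its sum is $\lesssim\Gamma_\lambda\lambda^{-3-s_2-c}$. This proves \eqref{ybd}.

Multiply \eqref{zbd} and \eqref{ybd} by $\lambda^s$, where $0<s\le s_1$, and take the $l^2$ norm over $\lambda\ge\lambda_0$. If $\kappa$ and then $\lambda_0$ are large, the two sums in \eqref{ybd} are absorbed, up to bounded terms with $\mu<\lambda_0$. Since $\Gamma_\lambda\lesssim\lambda^{1/2}$, we first obtain a bound in $H^{\min\{s_1,1\}}$. If $s_1>1$, this gives $\Gamma_\lambda\lesssim1$, and we can take $s=s_1\le s_2+3$.
\end{proof}

\begin{lemma}\label{raisev}
If $s_2>-3/4$ and $s_2\ge s_*$, then $(u,v)$ is bounded in $L^\infty_t(H^{s_1}\times H^{s_2})$.
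\end{lemma}
\begin{proof}[\textbf{Proof}]
By Lemma \ref{interior}, $(u,v)$ is bounded in $X^{s_1,\theta}\times Y^{l,\theta}$ for every $l<s_*$. In particular $\sum\lambda^{2s_1}\|u_\lambda\|_{U^2(I)}^2\lesssim1$. Let $\mathscr B(F)(t)=\int_0^te^{-(t-t')\partial_x^3}\partial_xF\,dt'$.

We first show that $\mathscr B(|u|^2)$ is bounded in $L^\infty_tH^{s_2}$. Test $\partial_x(u_\lambda\bar u_\mu)$, $\mu\le\lambda$, on $[0,t]$ against a free Airy wave $\psi$ of unit $L^2$ norm and frequency $|\xi|\sim N\in2^{\mathbb Z}$. We may assume $\lambda\gg1$. The resonance function $\xi(\xi^2+\xi_1+\xi_2)$ has size $\Omega=N(N^2+\lambda)$, unless $\lambda\sim\mu\sim N^2$. In that case cut the ranges of $\xi$ and $\xi_1$ into $O(1)$ intervals, so that on each pair $|\xi^2+2\xi_1|\gtrsim N^2$ or $|3\xi^2+2\xi_1|\gtrsim N^2$. The first alternative is again nonresonant. In the second, $\|u_\lambda\psi\|_{L^2_{t,x}}\lesssim N^{-1}\|u_\lambda\|_{U^2(I)}$, so the contribution is $\lesssim\|u_\lambda\|_{U^2(I)}\|u_\mu\|_{U^2(I)}$. This is summable with weight $N^{s_2}$, because $s_2\le4s_1$.

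For the nonresonant part there are two cases.
\begin{itemize}
\item Let $s_1\le1/8$. Put a factor of modulation $\gtrsim\Omega$ in $L^2_{t,x}$ and the others in $L^4_{t,x}$. With the weights this gives $(1+N)^{s_2}N\Omega^{-1/2}(\lambda\mu)^{-s_1}$, which is summable for $s_2=4s_1$ and $-1/4<s_1\le1/8$.
\item Let $s_1>1/8$. Then $s_*>\max\{1/2,s_1\}$, so $uv$ is bounded in $L^\infty_tH^{s_1}$. By Duhamel's formula it suffices to treat two free waves on a subinterval. Integration in time and Cauchy--Schwarz give the factor $(1+N)^{s_2}N\Omega^{-1}\min\{N,\mu\}^{1/2}(\lambda\mu)^{-s_1}$. This suffices, since $s_2\le s_1+2$ and $s_2<2s_1+3/2$.
\end{itemize}

It remains to show that
\begin{equation}\label{gron}
\|\mathscr B(v^2)(t)\|_{H^{s_2}}\lesssim1+\|v\|_{L^2([0,t];H^{s_2})},
\end{equation}
for then Gronwall's inequality applies. We use the dual smoothing estimate $\|\mathscr B(F)(t)\|_{L^2}\lesssim\|F\|_{L^1_xL^2_t}$, and the maximal estimate $Y^{l,\theta}\subset L^2_xL^\infty_t(I)$ for $l>3/4$ \cite{KPV91,KPV93}. If $s_*>3/4$, they give \eqref{gron}, because
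$$\|P_M(v^2)\|_{L^1_xL^2_t}\lesssim\|v\|_{L^2_xL^\infty_t}\sum_{M'\gtrsim M}\|v_{M'}\|_{L^2_{t,x}}.$$

If $s_*\le3/4$, then $s_2=s_*$, and the same argument handles the terms of $v^2$ that contain $P_1v$. Choose $-3/4<l_0<l<s_2$ with $s_2+l_0<2l$ and $s_2-l<1/8$, and let $M_1\ge M_2\ge2$. If $M_1\sim M_2$, then \eqref{xsb} gives
$$\|\mathscr B(v_{M_1}v_{M_2})\|_{L^\infty_tH^{s_2}}\lesssim M_1^{s_2+l_0-2l}.$$
If $M_2\ll M_1$, the resonance function has size $M_1^2M_2$. The high modulation bound and $\|w_M\|_{L^4_{t,x}}\lesssim M^{-1/8}\|w_M\|_{V^2_{\Ai}}$ then give $M_1^{s_2-l-1/8}M_2^{-l-5/8}$. Both bounds are summable, and \eqref{gron} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{whole}}]
Smooth solutions on $[0,T]$, $T\le1$, are bounded in $H^{s_1}\times H^{s_2}$ in terms of the norm of their data. Indeed:
\begin{itemize}
\item if $s_2=-3/4$, use Proposition \ref{apriori} and Lemma \ref{raiseu};
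\item if $-3/4<s_2<s_*$, Lemma \ref{interior} with $l=s_2$ gives \eqref{V}, and Lemma \ref{raiseu} applies;
\item in the remaining case, use Lemma \ref{raisev}.
\end{itemize}
In particular, smooth data have smooth solutions on $[0,1]$. Approximate general data by smooth data. By the a priori bound, the local theory of \cite{BCZ1,BCZ2} can be iterated over $[0,1]$ in a number of steps that depends only on the norm of the data. This gives the solution on $[0,1]$, with Lipschitz dependence on bounded sets. Repeating the argument covers all $t\ge0$, and the symmetry $(u,v)(t,x)\mapsto(\bar u,v)(-t,-x)$ covers $t\le0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCZ1} Y. Ban, J. Chen, Y. Zhang, \emph{Local well-posedness for the Schr\"odinger-KdV system in $H^{s_1}\times H^{s_2}$}, arXiv:2411.10975.
\bibitem{BCZ2} Y. Ban, J. Chen, Y. Zhang, \emph{Local well-posedness for the Schr\"odinger-KdV system in $H^{s_1}\times H^{s_2}$, II}, arXiv:2411.10977.
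\bibitem{BOP} D. Bekiranov, T. Ogawa, G. Ponce, \emph{Weak solvability and well-posedness of a coupled Schr\"odinger-Korteweg de Vries equation for capillary-gravity wave interactions}, Proc. Amer. Math. Soc. 125 (1997), 2907--2919.
\bibitem{BK} T. Buckmaster, H. Koch, \emph{The Korteweg-de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1071--1098.
\bibitem{CD} F. Calogero, A. Degasperis, \emph{Reduction technique for matrix nonlinear evolution equations solvable by the spectral transform}, J. Math. Phys. 22 (1981), 23--31.
\bibitem{CHT} J. Colliander, J. Holmer, N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008), 4619--4638.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. 16 (2003), 705--749.
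\bibitem{CL} A. J. Corcho, F. Linares, \emph{Well-posedness for the Schr\"odinger-Korteweg-de Vries system}, Trans. Amer. Math. Soc. 359 (2007), 4089--4106.
\bibitem{CLS} S. Correia, F. Linares, J. D. Silva, \emph{Sharp local well-posedness for the Schr\"odinger-Korteweg-de Vries system}, arXiv:2408.10028.
\bibitem{Fo} A. S. Fokas, \emph{A symmetry approach to exactly solvable evolution equations}, J. Math. Phys. 21 (1980), 1318--1325.
\bibitem{GM} B. Guo, C. Miao, \emph{Well-posedness of the Cauchy problem for the coupled system of the Schr\"odinger-KdV equations}, Acta Math. Sin. (Engl. Ser.) 15 (1999), 215--224.
\bibitem{GW} Z. Guo, Y. Wang, \emph{On the well-posedness of the Schr\"odinger-Korteweg-de Vries system}, J. Differential Equations 249 (2010), 2500--2520.
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
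\bibitem{IL} M. Ifrim, T. Laurens, \emph{A-priori estimates for generalized Korteweg-de Vries equations in $H^{-1}(\R)$}, arXiv:2502.04614.
\bibitem{KPV91} C. Kenig, G. Ponce, L. Vega, \emph{Well-posedness of the initial value problem for the Korteweg-de Vries equation}, J. Amer. Math. Soc. 4 (1991), 323--347.
\bibitem{KPV93} C. Kenig, G. Ponce, L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.
\bibitem{KPV96} C. Kenig, G. Ponce, L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.
\bibitem{KV} R. Killip, M. Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019), 249--305.
\bibitem{KVZ} R. Killip, M. Vi\c{s}an, X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.
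\bibitem{KT} H. Koch, D. Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007), rnm053.
\bibitem{Pe} H. Pecher, \emph{The Cauchy problem for a Schr\"odinger-Korteweg-de Vries system with rough data}, Differential Integral Equations 18 (2005), 1147--1174.
\bibitem{Tao} T. Tao, \emph{Two remarks on the generalised Korteweg-de Vries equation}, Discrete Contin. Dyn. Syst. 18 (2007), 1--14.
\bibitem{Ts} M. Tsutsumi, \emph{Well-posedness of the Cauchy problem for a coupled Schr\"odinger-KdV equation}, Math. Sci. Appl. 2 (1993), 513--528.
\bibitem{WC} H. Wang, S. Cui, \emph{The Cauchy problem for the Schr\"odinger-KdV system}, J. Differential Equations 250 (2011), 3559--3583.
\bibitem{Wu} Y. Wu, \emph{The Cauchy problem of the Schr\"odinger-Korteweg-de Vries system}, Differential Integral Equations 23 (2010), 569--600; arXiv:0910.4653.
\end{thebibliography}
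\end{document}
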